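\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prp}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{exl}[lem]{Example}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\CP{{\mathbb C}{\mathrm P}}
\def\phi{\varphi}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Qor}{Q_{or}}
\newcommand{\QorC}{Q_{or}^{\C}}

\title{Deformation of quadrilaterals by one differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A quadrilateral with fixed side lengths can be set in motion so that its area and the cotangents of its four half-angles, suitably scaled, all solve the differential equation of one Jacobi elliptic function.

From this we obtain short proofs of three theorems of Izmestiev: the parametrization of the configuration space by $\dn$ or $\cn$, the isomorphism between the spaces with conjugate side lengths, and the Cayley-type condition for periodicity of foldings. The cubic in this condition comes from the differential equation for the product of the squared diagonals.
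\end{abstract}

\maketitle

\section{Introduction}

\subsection{Foldings and the Darboux porism}
Take a quadrilateral $ABCD$ in the plane, possibly self-intersecting, with side lengths
\[
a=(a_1,a_2,a_3,a_4)=(AB,BC,CD,DA).
\]
The folding $F_C$ replaces $C$ by its mirror image in the line $BD$, and $F_D$ replaces $D$ by its mirror image in the line $AC$. The quadrilateral is \emph{$n$-periodic} if $(F_C\circ F_D)^n$ sends it to itself. It is \emph{$n$-periodic disregarding the orientation} if it is sent to a congruent quadrilateral. Congruences always preserve the labels of the vertices.

Let $s$ be the half-perimeter and put $\bar a_j=s-a_j$. Throughout we assume that $0<a_j<s$ and that
\begin{equation}\label{eqn:Gen}
a_1\pm a_2\pm a_3\pm a_4\ne0 \quad\text{for all choices of signs.}
\end{equation}

\begin{thm}[Darboux \cite{Dar}]\label{thm:Darboux}
Either all quadrilaterals with side lengths $a$ are $n$-periodic, or none of them is.
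\end{thm}

Izmestiev \cite{Izm} described the elliptic curve behind this porism in three theorems, which we recall with his numbering. Our purpose is to give a simpler proof of all three. Condition \eqref{eqn:Gen} is tacit in his Theorems 1 and 4. It cannot be omitted, because a collinear quadrilateral is fixed by the foldings; see \cite[Remark 3.2]{Izo}.

\subsection{Angles and Jacobi elliptic functions}
Let $\phi_1,\dots,\phi_4$ be the signed exterior angles at $A,B,C,D$, with indices modulo $4$, and let $c_j=\cot\frac{\phi_j}2$. The coordinates $c_j$ place the set $\Qor(a)$ of quadrilaterals, taken up to orientation-preserving congruence, in $(\CP^1)^4$. Its complexification $\QorC(a)$ is its Zariski closure. (In \cite{Izm} this curve is defined by six equations; Remark \ref{rem:Six} shows that the definitions agree.) Put
\[
P=a_1a_2a_3a_4,\qquad \bar P=\bar a_1\bar a_2\bar a_3\bar a_4,
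\]
and write $K,K'$ for the complete elliptic integrals attached to a modulus $k$.

\begin{thm}\label{thm:Param}
The curve $\QorC(a)$ is a torus $\C/\Lambda$, parametrized by
\[
\cot\frac{\phi_j}2=q_j\,f(t+t_j),\qquad j=1,2,3,4.
\]
\begin{enumerate}
\item If $a_{\min}+a_{\max}<s$, then $f=\dn(\,\cdot\,;k)$ with $k^2=P/\bar P$, and $\Lambda$ is the rectangular lattice $2K\Z+4iK'\Z$. The real part has two components, $\Im t=0$ and $\Im t=2K'$.
\item If $a_{\min}+a_{\max}>s$, then $f=\cn(\,\cdot\,;k)$ with $k^2=\bar P/P$, and $\Lambda$ is the rhombic lattice spanned by $2K\pm2iK'$. The real part has one component, $t\in\R$.
\end{enumerate}
In both cases the amplitudes are real or purely imaginary, with
\begin{equation}\label{eqn:Amp}
q_j^2=\frac{\bar a_{j-1}\bar a_j}{a_{j-1}a_j-\bar a_{j-1}\bar a_j}.
\end{equation}
The shifts satisfy $\Im t_j\in K'\Z$, and each of $t_1-t_3$, $t_2-t_4$ is congruent to $\pm iK'$ modulo $\Lambda$.
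\end{thm}

The proof is in Section \ref{sec:Or}, where \eqref{eqn:Shifts} gives the exact shifts. In the 2015 preprint of \cite{Izm} the last two conditions are misprinted as $\Im t_j\in\{0,2K'\}$ and $t_1-t_3,\,t_2-t_4\in\{\pm K\}$. That would make every $c_j$ finite on the real part, whereas $\phi_1$ or $\phi_3$ vanishes when $BD$ is longest. The form above agrees with the explicit formulas in Section 3.3.5 of the preprint.

\subsection{Non-oriented quadrilaterals}
Reflection changes the signs of all $c_j$. Let $Q^\C(a)$ be the quotient of $\QorC(a)$ by this involution.

\begin{thm}\label{thm:NonOr}
The curve $Q^\C(a)$ is $\C/\Lambda_0$ with the rectangular lattice $\Lambda_0=2K\Z+2iK'\Z$. Matching quadrilaterals with equal diagonal lengths defines an isomorphism $Q^\C(a)\to Q^\C(\bar a)$. The double covers $\QorC(a)$ and $\QorC(\bar a)$ correspond to the two sublattices of $\Lambda_0$ named in Theorem \ref{thm:Param}, one rectangular and one rhombic, and the isomorphism does not lift to them.
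\end{thm}

This is proved in Section \ref{sec:NonOr}.

\subsection{The periodicity condition}
Put
\[
\Delta=a_1a_3+a_2a_4,\qquad \delta=a_1a_3-a_2a_4,\qquad \bar\delta=\bar a_1\bar a_3-\bar a_2\bar a_4 .
\]

\begin{thm}\label{thm:Period}
Suppose that $\delta\bar\delta\neq0$, and expand
\[
\sqrt{(x-\Delta^2)(x-\delta^2)(x-\bar\delta^2)}=A_0+A_1x+A_2x^2+\cdots .
\]
For $n\ge3$, a quadrilateral with side lengths $a$ is $n$-periodic disregarding the orientation exactly when
\[
\begin{vmatrix}A_2&\cdots&A_{m+1}\\ \vdots&&\vdots\\ A_{m+1}&\cdots&A_{2m}\end{vmatrix}=0\ \ (n=2m+1),\qquad
\begin{vmatrix}A_3&\cdots&A_{m+1}\\ \vdots&&\vdots\\ A_{m+1}&\cdots&A_{2m-1}\end{vmatrix}=0\ \ (n=2m).
\]
The least period disregarding the orientation is never $1$. It equals $2$ exactly in the remaining case $\delta\bar\delta=0$, in which the expansion does not exist.
\end{thm}

This is proved in Section \ref{sec:Periodic}.

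\subsection{The method and earlier work}
The proofs in \cite{Izm} start from biquadratic equations between the angles and match them with the addition formulas for Jacobi functions. A further biquadratic equation, between the diagonals, is then expanded from a Gram determinant. The cubic of Theorem \ref{thm:Period} comes from a long calculation of branch values. He and Guest \cite{HG} develop the same approach in detail. Dragovi\'c and Radnovi\'c \cite{DR} obtain periodicity criteria from the invariants of biquadratic curves.

We use neither the biquadratic equations nor an addition formula. Instead we let the quadrilateral move, and find that all four angles and the area are governed by one differential equation (Proposition \ref{prp:Main}). The cubic is then read off from Bretschneider's area formula, and the folding translation is located by counting poles (Lemma \ref{lem:Prod}). These two steps are the contribution of this article.

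Several ingredients are borrowed. The velocities in Lemma \ref{lem:Motion} are standard in the kinematics of four-bar linkages. Our time differential is the invariant form written down by Izosimov \cite{Izo}, whose proof of Theorem \ref{thm:Darboux} alone is shorter than ours. Differentiating a moving figure to obtain elliptic functions goes back to Lagrange's spherical triangles and to Jacobi's treatment of Poncelet's theorem. The identities in Section \ref{sec:Not} for the side lengths appear in \cite{Izm}, and those for the diagonals are classical \cite{Bre}. The lengths $a_1a_3$, $a_2a_4$, $|\bar\delta|$ in the latter also determine the two Poncelet circles that Benoist and Hulin \cite{BH} attach to a quadrilateral. The passage from a torsion point to a determinant is Cayley's, in the form given by Griffiths and Harris \cite{GH}; we include its proof. Only textbook facts about elliptic functions \cite[Chapters XX and XXII]{WW} are assumed.

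\section{A motion of the quadrilateral}

\subsection{Notation and identities}\label{sec:Not}
The definition of $\bar a$ gives, for any ordering of the indices,
\begin{equation}\label{eqn:Id1}
4\bar a_1\bar a_4=(a_2+a_3)^2-(a_1-a_4)^2,\qquad \bar a_1\bar a_4-a_1a_4=s(s-a_1-a_4).
\end{equation}
The last expression changes sign when $\{1,4\}$ is replaced by $\{2,3\}$. This proves the first of the following identities, and the first implies the second:
\begin{equation}\label{eqn:Id2}
\bar a_1\bar a_4+\bar a_2\bar a_3=a_1a_4+a_2a_3,\qquad
\bar P-P=(\bar a_1\bar a_4-a_1a_4)(\bar a_2\bar a_3-a_1a_4).
\end{equation}
The two factors equal $s(s-a_1-a_4)$ and $\frac14\big((a_1-a_4)^2-(a_2-a_3)^2\big)$, and neither vanishes, by \eqref{eqn:Gen}. Ordering the indices so that $a_1=a_{\min}$ and $a_4=a_{\max}$, we see that $\bar P-P$ has the sign of $s-a_{\min}-a_{\max}$.

Let $e_1,\dots,e_4\in\C$ be the side vectors, so that $\sum e_j=0$ and $\phi_j=\arg(e_j/e_{j-1})$. Put
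\[
u=AC^2,\quad v=BD^2,\quad \psi=\phi_1+\phi_3,\quad T_j=e_{j-1}\times e_j=a_{j-1}a_j\sin\phi_j .
\]
The signed area $S$ satisfies $2S=T_1+T_3=T_2+T_4=(e_1+e_2)\times(e_2+e_3)$.

\begin{lem}\label{lem:Class}
In every quadrilateral,
\begin{gather}
a_1a_4\cos^2\tfrac{\phi_1}2+a_2a_3\sin^2\tfrac{\phi_3}2=\bar a_1\bar a_4,\qquad
a_1a_4\sin^2\tfrac{\phi_1}2+a_2a_3\cos^2\tfrac{\phi_3}2=\bar a_2\bar a_3,\label{eqn:Half}\\
uv=\bar\delta^2+4S^2,\qquad S^2=\bar P-P\cos^2\tfrac\psi2.\label{eqn:Bret}
\end{gather}
\end{lem}

\begin{proof}
By the cosine law,
\begin{equation}\label{eqn:v}
v=(a_1-a_4)^2+4a_1a_4\cos^2\tfrac{\phi_1}2=(a_2+a_3)^2-4a_2a_3\sin^2\tfrac{\phi_3}2 .
\end{equation}
With \eqref{eqn:Id1} this is the first equation in \eqref{eqn:Half}. The second follows by \eqref{eqn:Id2}.

The diagonals $e_1+e_2$ and $e_2+e_3$ have cross product $2S$ and scalar product $\frac12(a_2^2+a_4^2-a_1^2-a_3^2)$, which is $\bar\delta$ by \eqref{eqn:Id1}. Hence $uv=\bar\delta^2+4S^2$. Their product as complex numbers is $e_1e_3-e_2e_4$, so also $uv=\Delta^2-4P\cos^2\frac\psi2$. Finally, $\Delta^2-\bar\delta^2=4\bar P$ because $\Delta=\bar a_1\bar a_3+\bar a_2\bar a_4$.
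\end{proof}

\subsection{The Jacobi function}\label{sec:Jac}
Take $f$, $k$, $\Lambda$ as in Theorem \ref{thm:Param}, and put $\mu=\sqrt{\max(P,\bar P)}$. By the above, $k^2=\min(P,\bar P)/\mu^2\in(0,1)$. In both cases $f$ is an even elliptic function of order two with period lattice $\Lambda$ and poles at $\pm iK'$. It is real on $\R$, with $f(0)=1$ and $f(t+2iK')=-f(t)$. Consequently $f^2$ has order two on $\C/\Lambda_0$, with a double pole at $iK'$. The differential equations of $\dn$ and $\cn$ take the common form
\begin{equation}\label{eqn:ODE}
\mu^2\dot f^2=(1-f^2)(\bar Pf^2+P-\bar P).
\end{equation}

We shall use two simple observations.

(U) If $R$ is a polynomial, a non-constant analytic solution of $\dot g^2=R(g)$ also solves $2\ddot g=R'(g)$. It is therefore determined by $g(0)$ and $\dot g(0)$. Since $f$ is even and takes every value, each non-constant solution of \eqref{eqn:ODE} is a shift of $f$.

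(E) An elliptic function of order two that is invariant under $t\mapsto b-t$ identifies distinct points $t,t'$ only if $t+t'\equiv b$, and ramifies only where $2t\equiv b$. So two such functions with incongruent values of $b$ embed the torus in $(\CP^1)^2$.

\subsection{The motion}
We start from an inscribed quadrilateral. By \eqref{eqn:Id2}, there is $\phi_1\in(0,\pi)$ with
\begin{equation}\label{eqn:Start}
\cos^2\frac{\phi_1}2=\frac{\bar a_1\bar a_4}{a_1a_4+a_2a_3},
\qquad\text{that is,}\qquad c_1^2=\frac{\bar a_1\bar a_4}{\bar a_2\bar a_3}.
\end{equation}
For $\phi_3=\pi-\phi_1$ the two expressions in \eqref{eqn:v} agree. The two triangles thus fit together into a convex inscribed quadrilateral, which we orient counterclockwise. All its $T_j$ are positive. Since $\phi_2+\phi_4=\pi$ as well, \eqref{eqn:Half} shows that \eqref{eqn:Start} holds after every cyclic shift of the indices.

\begin{lem}\label{lem:Motion}
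There is a real-analytic motion with fixed side lengths, defined for all $t\in\R$ and passing through this quadrilateral at $t=0$, in which
\[
\mu\dot\phi_j=(-1)^jT_{j+2}.
\]
\end{lem}

\begin{proof}
Keep $e_1$ fixed and solve
\[
\mu\dot e_2=i(e_3\times e_4)e_2,\qquad \mu\dot e_3=i(e_4\times e_2)e_3,\qquad \mu\dot e_4=i(e_2\times e_3)e_4 .
\]
The lengths are preserved, so the solution exists for all time. The right-hand sides add up to zero for any three vectors in the plane, so the quadrilateral stays closed. The angular velocities of the four sides, multiplied by $\mu$, are $0$, $T_4$, $T_4-T_1$, $T_3$. Take consecutive differences and use $T_1+T_3=T_2+T_4$.
\end{proof}

\begin{prp}\label{prp:Main}
There are $t_1,\dots,t_4\in\C$ such that along this motion
\[
c_j=q_jf(t+t_j),\qquad S=\sqrt{\bar P}\,f(t),
\]
where $q_j$ is a square root of \eqref{eqn:Amp}. Moreover $t_1-t_3$ and $t_2-t_4$ are each congruent to $\pm iK'$ modulo $\Lambda$.
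\end{prp}

\begin{proof}
Put $\alpha=a_1a_4-\bar a_1\bar a_4$ and $g=c_1/q_1$. Multiply equations \eqref{eqn:Half} by $1+c_1^2=1/\sin^2\frac{\phi_1}2$, and use $\alpha q_1^2=\bar a_1\bar a_4$ and \eqref{eqn:Id2}:
\begin{alignat*}{2}
(1+c_1^2)\,a_2a_3\sin^2\tfrac{\phi_3}2&=\bar a_1\bar a_4-\alpha c_1^2&&=\alpha q_1^2(1-g^2),\\
(1+c_1^2)\,a_2a_3\cos^2\tfrac{\phi_3}2&=\bar a_2\bar a_3c_1^2+\bar a_2\bar a_3-a_1a_4&&=\alpha^{-1}(\bar Pg^2+P-\bar P).
\end{alignat*}
By Lemma \ref{lem:Motion}, $\mu\dot c_1=(1+c_1^2)\,a_2a_3\sin\frac{\phi_3}2\cos\frac{\phi_3}2$. So the product of the two lines says that $g$ solves \eqref{eqn:ODE}. As $\dot g(0)\ne0$, (U) gives $g=f(t+t_1)$ near $0$, and then for all $t$ by analyticity. The other angles are treated by shifting the indices.

The quotient of the two lines is
\[
c_3^2=\frac{\bar Pg^2+P-\bar P}{\alpha^2q_1^2(1-g^2)},
\]
an identity that extends to complex $t$. At $t=-t_1$ we have $g=1$, so $c_3$ has a pole there. Hence $t_3-t_1\equiv\pm iK'$, and likewise for $t_4-t_2$.

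For the area, Lemma \ref{lem:Motion} gives $\mu\dot\psi=-2S$. At $t=0$ we have $\psi=\pi$ and $S=\sqrt{\bar P}$, so neither $\psi$ nor, by \eqref{eqn:Bret}, $S$ is constant. Differentiating \eqref{eqn:Bret} and cancelling $S$ gives $\mu\dot S=-P\sin\frac\psi2\cos\frac\psi2$. Therefore
\[
\mu^2\dot S^2=(\bar P-S^2)(S^2+P-\bar P).
\]
Thus $S/\sqrt{\bar P}$ solves \eqref{eqn:ODE} with initial value $1$, and by (U) it equals $f$.
\end{proof}

\section{The space of oriented quadrilaterals}\label{sec:Or}

The motion has period $4K$ by Proposition \ref{prp:Main}. By \eqref{eqn:v} and Lemma \ref{lem:Motion}, its diagonals satisfy
\begin{equation}\label{eqn:Diag}
\mu\dot v=2T_1T_3,\qquad \mu\dot u=-2T_2T_4 .
\end{equation}

\begin{lem}\label{lem:All}
Every quadrilateral with side lengths $a$ is congruent to a position of the motion.
\end{lem}

\begin{proof}
The triangle inequalities confine $v$ to an interval $I$, and $0\notin I$ by \eqref{eqn:Gen}. The product $T_1T_3$ vanishes exactly when $v$ is an endpoint of $I$. Otherwise its sign tells whether $A$ and $C$ are separated by the line $BD$. So $v$ and the sign of $T_1T_3$ determine the congruence class.

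The function $v(t)$ is periodic and non-constant. By \eqref{eqn:Diag}, its minimum and maximum are the two endpoints of $I$. Each interior value is then taken once with $\dot v>0$ and once with $\dot v<0$, that is, with both signs of $T_1T_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Param}]
Define $\Phi\colon\C/\Lambda\to(\CP^1)^4$ by $c_j=q_jf(t+t_j)$. The function $c_j$ has order two and is invariant under
\[
\iota_j(t)=-2t_j-t .
\]
Since $2(t_1-t_3)\equiv2iK'\notin\Lambda$, the pair $(c_1,c_3)$ is an embedding by (E). So is $(c_2,c_4)$, and so is $\Phi$.

We have $\Phi(t+2iK')=-\Phi(t)$, which represents the mirror image. By Lemma \ref{lem:All}, $\Qor(a)$ is therefore the image of the lines $\Im t\in2K'\Z$. The image of $\Phi$ is an irreducible algebraic curve containing this infinite set, so it is $\QorC(a)$.

Write $t^*$ for the complex conjugate of $t$. As $\Phi$ is real on $\R$, we have $\Phi(t)^*=\Phi(t^*)$. Thus $\Phi(t)$ is real exactly when $t-t^*\in\Lambda\cap i\R=4iK'\Z$, so the real part consists of the same lines. Modulo the rectangular lattice they form two circles. Modulo the rhombic lattice, where $2iK'\equiv2K$, they form one.

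Finally, $f(t+t_j)^2=c_j^2/q_j^2$ is real on $\R$ and so equals $f(t+t_j^*)^2$. Comparing poles gives $t_j-t_j^*\in\Lambda_0$, that is, $\Im t_j\in K'\Z$. The remaining assertions are in Proposition \ref{prp:Main}.
\end{proof}

The initial position \eqref{eqn:Start} and Lemma \ref{lem:Motion} determine each shift modulo $\Lambda$:
\begin{equation}\label{eqn:Shifts}
q_jf(t_j)=\sqrt{\frac{\bar a_{j-1}\bar a_j}{\bar a_{j+1}\bar a_{j+2}}},\qquad (-1)^{j+1}q_j\dot f(t_j)>0 .
\end{equation}

\section{The space of non-oriented quadrilaterals}\label{sec:NonOr}

\subsection{The diagonals and their product}
Reflection acts by $t\mapsto t+2iK'$, so $Q^\C(a)=\C/\Lambda_0$. By \eqref{eqn:v}, $v$ is a fractional linear function of $c_1^2$. Hence it has order two on $\C/\Lambda_0$ and is invariant under $\iota_1$. In the same way $u$ has order two and is invariant under $\iota_2$. The composition $\iota_1\circ\iota_2$ is the translation by
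\[
\omega=2(t_2-t_1).
\]
Squaring \eqref{eqn:Diag} and applying Heron's formula to $T_1$ and $T_3$, we get
\begin{equation}\label{eqn:Quartic}
4\mu^2\dot v^2=\prod_\pm\big(v-(a_1\pm a_4)^2\big)\big(v-(a_2\pm a_3)^2\big),
\end{equation}
and the same equation with shifted indices for $u$. At a pole of order $r$ the two sides have orders $2r+2$ and $4r$. So the poles of $u$ and $v$ are simple.

\begin{lem}\label{lem:Prod}
The only pole of $w=uv$ on $\C/\Lambda_0$ is a double pole at $O=iK'$. Furthermore,
\[
\mu^2\dot w^2=-(w-\Delta^2)(w-\delta^2)(w-\bar\delta^2),\qquad w(O+\omega)=0 .
\]
In particular $\omega\notin\Lambda_0$.
\end{lem}

\begin{proof}
By \eqref{eqn:Bret} and Proposition \ref{prp:Main}, $w=\bar\delta^2+4\bar Pf^2$, which proves the first claim. Since $\Delta^2-\bar\delta^2=4\bar P$ and $\Delta^2-\delta^2=4P$, we have
\[
w-\bar\delta^2=4\bar Pf^2,\qquad \Delta^2-w=4\bar P(1-f^2),\qquad w-\delta^2=4(\bar Pf^2+P-\bar P).
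\]
By \eqref{eqn:ODE}, the product of these three is $\mu^2\dot w^2$.

The double pole of $w$ forces both $u$ and $v$ to have a pole at $O$. The other pole of $u$ is $O'=\iota_2(O)\ne O$. As $w$ is finite there, $v(O')=0$. The zeros of $v$ are then $O'$ and $O''=\iota_1(O')=O+\omega$. If $O''=O'$, then $v$ has a double zero at a simple pole of $u$. If $O''\ne O'$, then $u$ is finite at $O''$, because $O''\neq O$ too, $O$ being a pole of $v$. In both cases $w(O'')=0$.
\end{proof}

\subsection{Conjugate side lengths}
\begin{proof}[Proof of Theorem \ref{thm:NonOr}]
The quadruple $\bar a$ has the same half-perimeter as $a$ and satisfies our assumptions, and its conjugate is $a$. Passing to $\bar a$ exchanges $P$ and $\bar P$. It therefore preserves $\mu$, $k$ and $\Lambda_0$, and exchanges the two cases of Theorem \ref{thm:Param}.

Compare the two motions. Equation \eqref{eqn:Quartic} is the same for both, since
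\[
\bar a_1+\bar a_4=a_2+a_3,\qquad \bar a_1-\bar a_4=a_4-a_1,
\]
and likewise with $\{1,4\}$ and $\{2,3\}$ exchanged. By \eqref{eqn:v} and \eqref{eqn:Start},
\[
v(0)=(a_1-a_4)^2+\frac{4a_1a_4\bar a_1\bar a_4}{a_1a_4+a_2a_3},
\]
which is also the same for both, by \eqref{eqn:Id2}. In both motions $\dot v(0)>0$. By (U) the two functions $v(t)$ coincide. So do the two functions $u(t)$, for which $\dot u(0)<0$.

Thus the identity map of $\C/\Lambda_0$ is an isomorphism $Q^\C(a)\to Q^\C(\bar a)$ that preserves the diagonals. It takes actual quadrilaterals, those with $t\in\R$, to actual quadrilaterals. Since $\omega\notin\Lambda_0$, the diagonals determine the point by (E). A lift to the oriented spaces would be induced by a translation of $\C$. This is impossible, because the rectangular and the rhombic lattice are different sublattices of index two.
\end{proof}

\begin{rem}\label{rem:Six}
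In \cite{Izm}, $\QorC(a)$ is defined by six biquadratic equations, one for each pair of angles. This gives the same curve. Indeed, $2(t_j-t_l)\notin\Lambda$ for $j\ne l$: for adjacent indices this number is $\pm\omega$ modulo $\Lambda_0$. By (E), each pair $(c_j,c_l)$ embeds $\C/\Lambda$ as an irreducible curve of bidegree $(2,2)$, which must be the zero set of the corresponding equation.

Now argue as in \cite[Section 2.4]{Izm}. For a solution of all six equations, each pair of its coordinates is attained at exactly one point of the torus. The three pairs containing $j$ give points in one fibre of $c_j$, so two of these points coincide. There three coordinates are correct, including the $j$-th. Repeat this with the remaining index in place of $j$. The two points obtained share two correct coordinates and hence are equal. So the solution lies in the image of $\Phi$.
\end{rem}

\section{Periodic quadrilaterals}\label{sec:Periodic}

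\subsection{Foldings as involutions}
\begin{proof}[Proof of Theorem \ref{thm:Darboux}]
The folding $F_C$ acts by $(c_1,c_3)\mapsto(c_1,-c_3)$. So does $\iota_1$, because $2(t_1-t_3)\equiv2iK'$ and therefore
\[
f(-2t_1-t+t_3)=f\big(t+t_3+2(t_1-t_3)\big)=-f(t+t_3).
\]
As $(c_1,c_3)$ is injective on $\C/\Lambda$, we get $F_C=\iota_1$. Similarly $F_D=\iota_2$, and $F_C\circ F_D$ is the translation by $\omega$. The foldings fix $A$ and $B$, so a quadrilateral that returns to its class in $\Qor(a)$ returns to itself. Hence it is $n$-periodic if and only if $n\omega\in\Lambda$, and this depends only on $a$.
\end{proof}

\subsection{The determinants}
\begin{proof}[Proof of Theorem \ref{thm:Period}]
By the preceding proof, $n$-periodicity disregarding the orientation means $n\omega\in\Lambda_0$. Put $x(t)=w(O+t)$ and $y=i\mu\dot x$. By Lemma \ref{lem:Prod}, $x$ is an affine function of the Weierstrass function $\wp$ of $\Lambda_0$, and
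\[
y^2=(x-\Delta^2)(x-\delta^2)(x-\bar\delta^2),\qquad x(\omega)=0,\qquad \omega\notin\Lambda_0 .
\]
The zeros of $y$ are the half-periods. Thus $2\omega\in\Lambda_0$ exactly when $\delta\bar\delta=0$, which proves the claims about the periods $1$ and $2$.

Let $\delta\bar\delta\ne0$, $n\ge3$ and $m=\lfloor n/2\rfloor$. Then $x$ is a local coordinate at $\omega$, in which $y=\pm\sum A_jx^j$. By Abel's theorem, $n\omega\in\Lambda_0$ if and only if there is a non-zero elliptic function whose only pole is at $0$, of order at most $n$, and which vanishes to order at least $n$ at $\omega$. The functions with such a pole are written uniquely as
\[
p(x)+r(x)\,y,\qquad \deg p\le m,\quad \deg r\le n-m-2,
\]
with polynomials $p$ and $r=\sum r_lx^l$. We need $p+ry=O(x^n)$ at $\omega$. The coefficients of $1,x,\dots,x^m$ merely determine $p$ from $r$, with $p=0$ if $r=0$. What remains is the square system
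\[
\sum_{l=0}^{n-m-2}A_{j-l}\,r_l=0,\qquad j=m+1,\dots,n-1 .
\]
It has a non-zero solution exactly when its determinant vanishes. Reversing the order of the columns gives the matrices in the theorem.
\end{proof}

\begin{exl}
For $n=3$ the condition $A_2=0$ says that $\Delta^{-1}\pm\delta^{-1}\pm\bar\delta^{-1}=0$ for some choice of signs. The side lengths $(1,3,3\sqrt5,5)$ from \cite{Izm} give $\Delta=3\sqrt5+15$, $\delta=3\sqrt5-15$ and $\bar\delta=-6$. Indeed $\Delta^{-1}-\delta^{-1}+\bar\delta^{-1}=0$.
\end{exl}

\end{document}
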